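# Zone-Edge Revivals of Lattice Atoms Beyond Strong Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** When tunneling is switched off in a Mott insulator, particle-hole pairs can carry the peak of the quasi-momentum distribution to the edge of the Brillouin zone and make the visibility negative. For bosons this was known from second-order perturbation theory and simulations, and it was conjectured to hold throughout the Mott phase. We obtain the bosonic distribution in closed form throughout the mean-field Mott lobe, with a proven error bound that is uniform in time and system size. At large coordination number there is a sharp threshold inside the Mott phase beyond which the visibility stays positive, so the conjecture fails on such lattices. In the limit of large integer filling we prove that the visibility becomes negative at every coupling and in every dimension, including in the superfluid. We prove the same at every coupling for the half-filled Fermi-Hubbard chain and a hard-core Bose-Fermi chain.

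---

A sudden increase in the depth of an optical lattice freezes the atoms and lets on-site interactions wind their phases. For a superfluid (SF) this produces the collapse and revival of the interference pattern [1]. A Mott insulator (MI) also shows interference, because its ground state contains particle-hole pairs [2].

Mahmud, Jiang, Johnson and Tiesinga [3] predicted that these pairs produce a revival at the zone edge, with negative visibility. They derived the effect for bosons in one dimension to second order in the tunneling, and found it numerically for fermions and mixtures on four sites. They conjectured that the bosonic visibility becomes negative everywhere in the Mott phase, and argued that it never does in a superfluid. The fermionic quench was later solved for a noninteracting initial state [4]. The random phase approximation (RPA) [2,5] and expansions in the inverse coordination number [6] resum the tunneling, but without error bounds. Rigorous work has established the Mott phase at small tunneling [7] and the ground-state energy at large coordination number [8].

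In this Letter we determine the sign of the visibility without expanding in the tunneling. We find that it is governed by particle-hole symmetry and does not separate insulators from superfluids. Proofs not given in the text are in the Supplementary Material.

***Lattice bosons.***— Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L\ge4$ even. The neighbors of site $j$ are the $z$ sites $j+e$. The set of vectors $e$ is inversion symmetric and contains the unit vectors, and each $e$ has an odd coordinate sum. Examples are the hypercubic lattice, with $z=2d$, and a chain with equal tunneling over all odd distances below $z$. The initial state is the ground state of

$$H=-J\sum_{j,e}b_j^\dagger b_{j+e}+\frac U2\sum_j n_j(n_j-1)\tag{1}$$

with $J,U>0$ and integer filling $\bar n\geq1$. After the quench the tunneling is zero and the interaction is $U_f$. Hence

$$b_j(t)=e^{-i\theta n_j}b_j,\qquad \theta=U_ft/\hbar,$$

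with period $T=h/U_f$. The observables are $n_k(t)=\langle b_k^\dagger(t)b_k(t)\rangle$ and the visibility

$$\mathcal V=\frac{n_\Gamma-n_\pi}{n_\Gamma+n_\pi},$$

where $\Gamma$ is $k=0$ and $\pi$ is $k=(\pi,\dots,\pi)$. We write

$$x=\frac{zJ}{U},\quad g=2\bar n+1,\quad \gamma_k=\frac1z\sum_e\cos(k\cdot e),\quad \omega(y)=\sqrt{1-2gy+y^2}.$$

The tip of the mean-field Mott lobe [9] is at $x_c=g-\sqrt{g^2-1}$.

**Theorem 1.** *Fix $\bar n$ and $x_1<x_c$. There is a constant $C(\bar n,x_1)$ such that, for $0<x\le x_1$, every lattice above, and all $k$ and $t$,*

$$\big|n_k(t)-F(x\gamma_k,\theta)\big|\le C\,\frac{x^2}{z},\qquad F(y,\theta)=\frac{g-g^2y+(g^2-1)\,y\cos\theta}{2\omega(y)}-\frac12 .\tag{2}$$

At $\theta=0$, $F$ is the known RPA distribution [2,5]. Its expansion is

$$F=\bar n+2\bar n(\bar n+1)y\cos\theta+g\,\bar n(\bar n+1)y^2(1+2\cos\theta)+O(y^3).$$

For the nearest-neighbor chain this reproduces Eq. (2) of Ref. [3], up to a $k$-independent term within the error. In particular,

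$$\mathcal V(t)=2(\bar n+1)x\cos\theta+O(x^2)$$

holds rigorously in every dimension, uniformly in $L$. The proof also shows that the charge gap is at least $U\omega(x)$, so all these states are Mott insulators.

**Corollary.** *Let $x_*=(4g^2-2)^{-1/2}$. Then $x_*<x_c$, and the following hold for all $L$.*

*(a) If $x_1<x_*$ and $z\ge z_0(\bar n,x_1)$, then $\mathcal V(T/2)<0$ for all $0<x\le x_1$.*

*(b) If $x_*<x<x_c$ and $z\ge z_0(\bar n,x)$, then $\mathcal V(t)>0$ at all times, although the initial state is a gapped MI.*

*Proof.* The identity $x_c^{-2}+x_c^2=4g^2-2$ gives $x_*<x_c$.

By Eq. (2), $n_\Gamma-n_\pi=\Delta(x,\theta)+O(x^2/z)$, where $\Delta=F(x,\theta)-F(-x,\theta)$. The function $\Delta$ increases with $\cos\theta$, so it is smallest at $\theta=\pi$. With $c=2g^2-1$,

$$2\Delta(x,\pi)=\frac{g-cx}{\omega(x)}-\frac{g+cx}{\omega(-x)} .$$

Both numerators are positive for $x\le x_c$, because $g-cx_c=x_c^2\sqrt{g^2-1}$. We may therefore compare squares:

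$$(g-cx)^2\omega(-x)^2-(g+cx)^2\omega(x)^2=4gx(g^2-1)(2cx^2-1).$$

Thus $\Delta(x,\pi)$ has the sign of $x-x_*$, which gives (b). Since $\Delta(x,\pi)/x\to1-g^2<0$ as $x\to0$, this ratio is bounded away from zero on $(0,x_1]$. This gives (a). ∎

At unit filling the threshold is $U/zJ=\sqrt{34}\approx5.8310$, while the lobe tip is at $3+2\sqrt2\approx5.8284$. Part (b) refutes the conjecture on hypercubic lattices of high dimension, and on chains with sufficiently long but finite tunneling range.

The cause is the imbalance between the particle and hole matrix elements, $\sqrt{\bar n+1}$ and $\sqrt{\bar n}$. The peak of $F$ at $k=0$ diverges at $x_c$, and the two contributions to it do not cancel exactly at $T/2$. The imbalance disappears at large filling, and there the result is the opposite.

**Theorem 2.** *Consider the hypercubic lattice in any dimension $d\geq1$, and fix $\kappa=J\bar n/U>0$. There is $\sigma(d,\kappa)>0$, independent of $L$, such that*

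$$\lim_{\bar n\to\infty}\frac{n_\Gamma(T/2)}{\bar n}\le1-\sigma,\qquad \lim_{\bar n\to\infty}\frac{n_\pi(T/2)}{\bar n}\ge1+\sigma,\qquad \lim_{\bar n\to\infty}\mathcal V(T/2)\le-\sigma .\tag{3}$$

The limit, taken over integer fillings, is the quantum rotor model. Theorem 2 proves the conjecture for that model, including on the nearest-neighbor chain and arbitrarily close to the transition.

It also covers large $\kappa$, where the rotor ground state has long-range order for $d\ge2$ [10]. Superfluids can therefore show negative visibility. On any fixed hypercubic lattice and for any $\kappa$, this happens at every sufficiently large integer filling.

***Lattice fermions.***— Take a ring with $L\equiv2\pmod4$, $L\ge6$, which has closed shells at half filling. Let

$$H^{\rm F}=-J\sum_{j,s}(f_{js}^\dagger f_{j+1,s}+{\rm h.c.})+U\sum_j(n_{j\uparrow}-\tfrac12)(n_{j\downarrow}-\tfrac12).\tag{4}$$

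The zero-temperature limit of its Gibbs state is the half-filled ground state [11]. After the quench, $f_{j\uparrow}(t)=e^{-i\theta n_{j\downarrow}}f_{j\uparrow}$.

**Theorem 3.** *For every $U\ge0$ and every temperature, the Fermi sea is inverted at $T/2$:*

$$n_{k\uparrow}(T/2)\le\tfrac12\quad(|k|<\pi/2),\qquad n_{k\uparrow}(T/2)\ge\tfrac12\quad(|k|>\pi/2).\tag{5}$$

*In the ground state, $\mathcal V(T/2)\le-\sigma_{\rm F}$, where $\sigma_{\rm F}(U/J)>0$ is independent of $L$.*

This proves, for all couplings and in the thermodynamic limit, the negativity seen on four sites in Ref. [3]. It agrees with the value $n_{\Gamma\uparrow}(T/2)=1/4$ found at $U=0$ [4].

***Lattice Bose-Fermi mixtures.***— On the same ring, take hard-core bosons and spinless fermions with tunnelings $J_{\rm B},J_{\rm F}>0$ and interaction $U\sum_j(n^{\rm B}_j-\frac12)(n^{\rm F}_j-\frac12)$. The initial state is the zero-temperature limit of the Gibbs state, in which each species has mean filling $1/2$. The period is $T=h/U_f^{\rm BF}$.

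**Theorem 4.** *For all $J_{\rm B}$, $J_{\rm F}$ and $U$, the bosonic visibility at $T/2$ is at most a negative constant independent of $L$.*

***Experimental prospects and conclusions.***— Negative visibility alone does not certify a bosonic Mott state, and positive visibility does not exclude one. For the half-filled fermionic chain, the inversion (5) can be sought at any interaction strength.

Three limitations remain.

- The constants are not optimized. The window in Corollary (b) is narrow, so $z_0$ may be very large, and the signal in Theorem 2 may be small deep in the superfluid.
- In Theorem 2 the filling is sent to infinity before the volume.
- We do not decide the conjecture for the nearest-neighbor chain at unit filling, between the strong-coupling regime and the transition.

## Supplementary Material

### A. Proof of Theorem 1

Set $U=1$ and $\varepsilon=x^2/z$. Constants in $O(\cdot)$ depend only on $\bar n$ and $x_1$. Fourier transforms are $X_k=|\Lambda|^{-1/2}\sum_je^{-ik\cdot j}X_j$.

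By the Perron-Frobenius theorem, the $M$-atom ground state $\Psi_M$ is unique, translation invariant and positive in the Fock basis. Call its energy $E_M$. Expectations refer to $\Psi=\Psi_N$ with $N=\bar n|\Lambda|$. We write $A\preceq B$ for an entrywise inequality in the Fock basis.

The plan is to isolate entrywise nonnegative remainders in the equations of motion. A sum rule shows that they are small at $k=0$, and positivity extends this to all $k$.

**1. Equations of motion.** Split $b_j=p_j+q_j$, where

$$p_j=\mathbb 1(n_j\ge\bar n)\,b_j,\qquad q_j=\mathbb 1(n_j<\bar n)\,b_j .$$

Define also

$$h_j=\frac1z\sum_eb_{j+e},\qquad s_j=\mathbb 1(n_j=\bar n-1)\,b_j^2,\qquad w_j=\bar n\,\mathbb 1(n_j>\bar n)+(\bar n+1)\,\mathbb 1(n_j<\bar n).$$

On one site,

$$[p,b^\dagger]=[p,p^\dagger]=\bar n+1-w,\qquad [q,b^\dagger]=[q,q^\dagger]=-\bar n+w,$$

$$[p,q^\dagger]=0,\qquad [q,b]=-[p,b]=s .$$

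It follows that

$$[p_j,H]=\bar np_j-x(\bar n+1)h_j+R_j,\qquad [q_j,H]=(\bar n-1)q_j+x\bar nh_j-R_j',\tag{S1}$$

where

$$R_j=(n_j-\bar n)p_j+x(w_jh_j+s_jh_j^\dagger)\succeq0,$$

$$R_j'=(\bar n-1-n_j)q_j+x(w_jh_j+s_jh_j^\dagger)\succeq0 .$$

In momentum space, with $y=x\gamma_k$, the linear part of (S1) acts on $(p_k,q_k)^T$ through

$$\mathsf M(y)=\begin{pmatrix}\bar n-(\bar n+1)y&-(\bar n+1)y\\ \bar ny&\bar n-1+\bar ny\end{pmatrix}.$$

Its eigenvalues are $\mu_\pm(y)=\bar n-\frac{1+y}2\pm\frac{\omega(y)}2$. For $y<x_c$, $\mu_+$ decreases and $\mu_-$ increases, with $\mu_+(0)=\bar n$ and $\mu_-(0)=\bar n-1$.

**2. Gap and density of defects.** Suppose that $\mu=E_{M+1}-E_M$ lies in $(\mu_-(x),\mu_+(x))$, and put

$$X=\frac{p_\Gamma}{\bar n-\mu}-\frac{q_\Gamma}{\mu-\bar n+1}.$$

Both denominators are positive. Equation (S1) gives

$$[X,H]-\mu X\succeq\frac{(\mu_+(x)-\mu)(\mu-\mu_-(x))}{(\bar n-\mu)(\mu-\bar n+1)}\,b_\Gamma .$$

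Between $\Psi_M$ and $\Psi_{M+1}$ the left side vanishes and the right side is positive. Hence no difference $E_{M+1}-E_M$ lies in this interval.

The differences $E_{N+1}-E_N$ and $E_N-E_{N-1}$ are continuous in $x$, and they equal $\bar n$ and $\bar n-1$ at $x=0$. Neither can cross the midpoint of the interval. Therefore

$$E_{N+1}-E_N\ge\mu_+(x),\qquad E_N-E_{N-1}\le\mu_-(x).\tag{S2}$$

We combine this gap with a double commutator, a standard device (see, e.g., Ref. [12]):

$$2\bar n-x=\langle[[b_\Gamma,H],b_\Gamma^\dagger]\rangle\ge\mu_+(x)\,(n_\Gamma(0)+1)-\mu_-(x)\,n_\Gamma(0).$$

Thus $n_\Gamma(0)\le F(x,0)=\bar n+O(x)$. All $\langle b_j^\dagger b_l\rangle$ are nonnegative, so $\zeta=\langle b_j^\dagger h_j\rangle$ satisfies $z\zeta\le n_\Gamma(0)-\bar n$. Comparing the energy with that of $|\bar n,\dots,\bar n\rangle$ then gives

$$\tfrac12\langle(n_j-\bar n)^2\rangle\le x\zeta=O(\varepsilon).\tag{S3}$$

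**3. Local commutators.** For $Y\in\{p,q\}$ we claim that

$$\sum_l\big|\langle[R_j,Y_l^\dagger]\rangle\big|=O(\varepsilon),\tag{S4}$$

and likewise for $R'_j$. There are three kinds of terms, each controlled by (S3).

- The first term of $R_j$ or $R'_j$ contributes only for $l=j$. It gives a function of $n_j$ that vanishes at $\bar n$ and grows at most linearly.
- For $l=j$, the other terms give $x[w_j,Y_j^\dagger]h_j$ and $x[s_j,Y_j^\dagger]h_j^\dagger$. Their entries are bounded in modulus by constant multiples of those of $xb_j^\dagger h_j$ and $xb_jh_j^\dagger$. They contribute $O(x\zeta)$.
- For each of the $z$ neighbors $l$, they give $(x/z)w_j[b_l,Y_l^\dagger]$ and $\pm(x/z)s_js_l^\dagger$. The operator $[b_l,Y_l^\dagger]$ is diagonal and bounded, and $|\langle s_l^\dagger s_j\rangle|\le\|s_j\Psi\|^2$. Their sum is bounded by a constant times the probability that $n_j\ne\bar n$.

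**4. Matrix relations.** At each $k$, define $2\times2$ matrices with indices $X,Y\in\{p,q\}$:

$$S_{XY}=\langle Y_k^\dagger X_k\rangle,\qquad \tilde S_{XY}=\langle X_kY_k^\dagger\rangle,\qquad \mathcal E_{XY}=\langle Y_k^\dagger R^X_k\rangle,$$

$$G^-_{XY}=\langle Y_k^\dagger(H-E_N)X_k\rangle,\qquad G^+_{XY}=\langle X_k(H-E_N)Y_k^\dagger\rangle .$$

Here $R^p=R$ and $R^q=-R'$. The matrices $S$ and $\tilde S$ are positive semidefinite, and $G^\pm$ are Hermitian. With $D={\rm diag}(\bar n+1,-\bar n)$, Eqs. (S1), (S3) and (S4) give

$$\tilde S=S+D+O(\varepsilon),\qquad G^-=-\mathsf MS-\mathcal E,\qquad G^+=\mathsf M\tilde S+\mathcal E+O(\varepsilon).\tag{S5}$$

By (S2), the matrices

$$Q^+=G^+-\mu_+(x)\tilde S,\qquad Q^-=G^-+\mu_-(x)S$$

are positive semidefinite.

Let $\ell_\pm(y)$ be the real unit left eigenvectors of $\mathsf M(y)$. They are uniformly linearly independent for $|y|\le x_1$, since the eigenvalues are distinct on this compact interval.

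**5. The remainders are small.** At $k=0$ we have $y=x$. Adding the relations (S5) gives

$$Q^++Q^-=(\mathsf M-\mu_+)D-\omega S+O(\varepsilon)=(\mathsf M-\mu_-)D-\omega\tilde S+O(\varepsilon).$$

The first form, evaluated on $\ell_+$, is at most $O(\varepsilon)$. So is the second, evaluated on $\ell_-$. A positive semidefinite matrix that is small on a basis is small, so $Q^\pm=O(\varepsilon)$. Consequently $\omega S=(\mathsf M-\mu_+)D+O(\varepsilon)$.

Since $(\mathsf M-\mu_-)(\mathsf M-\mu_+)=0$, we obtain

$$\mathcal E=(\mu_--\mathsf M)S-Q^-=O(\varepsilon)\qquad(k=0).\tag{S6}$$

Every $\langle Y_l^\dagger R_j\rangle$ and $\langle Y_l^\dagger R'_j\rangle$ is nonnegative. Each entry of $\mathcal E$ is therefore largest in modulus at $k=0$, and $\mathcal E=O(\varepsilon)$ for all $k$.

**6. General $k$.** Write $S_{ab}=\ell_a^TS\ell_b$ for $a,b=\pm$, and similarly for the other matrices. Positivity of $Q^\mp$ and (S5) give

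$$[\mu_+(y)-\mu_-(x)]\,S_{++}\le O(\varepsilon),\qquad [\mu_+(x)-\mu_-(y)]\,\tilde S_{--}\le O(\varepsilon).$$

Both brackets are at least $\omega(x)$, because $y\le x$. Hermiticity of $G^-$ gives $\omega(y)S_{+-}=O(\varepsilon)$. Finally, $D_{+-}=0$ because $\mathsf MD$ is symmetric.

These facts determine all entries: $S=(\mathsf M-\mu_+(y))D/\omega(y)+O(\varepsilon)$. Up to $O(\varepsilon)$, this reads

$$S_{pp}+S_{qq}=\frac{g(1-gy)}{2\omega(y)}-\frac12,\qquad S_{pq}=\frac{\bar n(\bar n+1)y}{\omega(y)}.\tag{S7}$$

**7. The quench.** Write

$$e^{i\theta\bar n}b_j(t)=p_j+e^{i\theta}q_j+\delta_j .$$

The term $\delta_j$ acts only when the final occupation is above $\bar n$ or below $\bar n-1$. Entrywise, $|\delta_j|\preceq2(R_j+R'_j)$. The moduli of $b_j(t)$ and of $p_j+e^{i\theta}q_j$ both equal $b_j$. Hence

$$\Big|n_k(t)-\|(p_k+e^{i\theta}q_k)\Psi\|^2\Big|\le4\langle b_\Gamma^\dagger(R_\Gamma+R'_\Gamma)\rangle=O(\varepsilon)$$

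by (S6). Inserting (S7) and $4\bar n(\bar n+1)=g^2-1$ gives Eq. (2). ∎

### B. Reflection positivity

We use reflection positivity combined with particle-hole conjugation [13–15], in the twisted-product notation of Ref. [16].

Cut the lattice into two halves across bonds. Let $\vartheta$ be an antilinear automorphism that exchanges the halves. For operators $A,A'$ on the left half with equal fermion parity $|A|\in\{0,1\}$, set

$$A\circ A'=i^{|A|}A\,\vartheta(A').$$

Then $(A\circ A)(A'\circ A')=(AA')\circ(AA')$. Also, ${\rm Tr}(A\circ A)$ is a positive multiple of $|{\rm Tr}A|^2$ for even $A$ and vanishes for odd $A$. The operators $A\circ A$ thus generate a cone $\mathcal K$ that is closed under products and has nonnegative traces.

Suppose that

$$H=H_-+\vartheta(H_-)-\sum_\alpha\lambda_\alpha Z_\alpha\circ Z_\alpha,\qquad\lambda_\alpha\ge0,\tag{S8}$$

with $H_-$ even and the $Z_\alpha$ bounded. The Dyson series in the last sum places $e^{-\beta H}$ in the closure of $\mathcal K$. So $\langle K\rangle\ge0$ for all $K\in\mathcal K$, at any temperature and in the zero-temperature limit. In particular, $\langle A\circ A'\rangle$ is a positive semidefinite form.

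The following lemma makes such inequalities strict, uniformly in $L$.

**Lemma.** *At zero temperature, let $B$ be the part of the sum in (S8) belonging to one bond, and let $K\in\mathcal K$ with $\|K\|\le1$. Suppose that, for some fixed $n$ and uniformly in $L$:*

- *$\langle KB^n\rangle\ge c>0$;*
- *$\|B\|$ and $\|[H,B^m]\Psi\|$ are bounded for $m\le n$ and all normalized ground states $\Psi$.*

*Then $\langle K\rangle$ has a positive lower bound independent of $L$.*

*Proof.* Let $E$ be the ground-state energy. The operator $H'=H-E+B$ also has the form (S8). Expand $\langle K\rangle=\langle Ke^{-\tau(H'-B)}\rangle$ in powers of $B$. Every term is nonnegative, so

$$\langle K\rangle\ge\int_{s_0+\dots+s_n=\tau}\langle Ke^{-s_0H'}B\cdots Be^{-s_nH'}\rangle .$$

We have $\|e^{-sH'}\|\le e^{s\|B\|}$ and $H'B^m\Psi=[H,B^m]\Psi+B^{m+1}\Psi$. Replace the exponentials by 1, starting from the right. For $\tau\le1$ the total error in the integrand is at most $C\tau$, with $C$ independent of $L$. Thus $\langle K\rangle\ge\tau^n(c-C\tau)/n!$, which is positive for a fixed small $\tau$. ∎

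### C. Proof of Theorem 2

**1. The limit.** Put $m_j=n_j-\bar n$ and work in the sector $\sum_jm_j=0$. Extend the tunneling term of $H/U$ by zero to configurations with some $m_j<-\bar n$. These decouple and lie above the ground state.

The tunneling term has norm at most $z\kappa|\Lambda|$, and it converges strongly to that of

$$H_{\rm R}=\frac12\sum_jm_j^2-2\kappa\sum_{\langle jl\rangle}\cos(\phi_j-\phi_l),\qquad m_j=-i\partial_{\phi_j}.$$

Since $\sum_j m_j^2$ has compact resolvent, the resolvents converge in norm once the constant $\bar n(\bar n-1)|\Lambda|/2$ is subtracted. The rotor ground state $\psi(\phi)>0$ is unique and lies in this sector, so the ground states converge.

The operators $b_j/\sqrt{\bar n}$ are bounded by $|\Lambda|^{1/2}$ on the sector and converge strongly to $e^{-i\phi_j}$. Therefore

$$\frac{n_k(T/2)}{\bar n}\to\nu_k=\langle O_k^\dagger O_k\rangle,\qquad O_j=P_je^{-i\phi_j},\quad P_j=(-1)^{m_j}.$$

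The average of $\nu_k$ over $k$ is 1.

**2. The sign.** Let $\vartheta$ be complex conjugation in the $\phi$ representation, followed by a reflection $j\mapsto j'$ across bonds in direction 1. Then $H_{\rm R}$ has the form (S8), with $Z=e^{\pm i\phi_j}$ and $\lambda=\kappa$. Because $P_j$ anticommutes with $e^{i\phi_j}$,

$$\vartheta(O_j)=-O_{j'}^\dagger.\tag{S9}$$

This minus sign produces the negative visibility.

Fix the transverse momentum $k_\perp$ and define

$$a_r=-\sum_{r_\perp}e^{ik_\perp\cdot r_\perp}\langle O^\dagger_{(r,r_\perp)}O_{(0,0)}\rangle .$$

By reflection symmetry, $a_r=a_{L-r}$ is real. Let $A_u$ be the normalized transverse Fourier transform of $O_j$ in the $u$th layer from the cut, for $1\le u\le L/2$. Equation (S9) gives $\langle A_u\circ A_v\rangle=a_{u+v-1}$.

Positivity of this form implies $a_r\ge0$ for odd $r$. It also implies $|a_r|\le(a_{r-1}+a_{r+1})/2$ for even $r$ with $2\le r\le L-2$. Summing over $1\le r\le L-1$,

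$$\sum_{r\ \rm odd}a_r-\sum_{r\ \rm even}|a_r|\ge a_1 .$$

Now $\nu_{(k_1,k_\perp)}=\bar\nu(k_\perp)-\sum_{r=1}^{L-1}a_r\cos k_1r$, where $\bar\nu$ is the average over $k_1$. Hence

$$\nu_{(0,k_\perp)}\le\bar\nu(k_\perp)-a_1,\qquad \nu_{(\pi,k_\perp)}\ge\bar\nu(k_\perp)+a_1 .\tag{S10}$$

Apply (S10) to each direction in turn, discarding $a_1\ge0$ in all but the last. In the last step $a_1$ is averaged over $k_\perp$. That average is $\sigma_L=\langle O_j\circ O_j\rangle$, with $j$ adjacent to the cut. We obtain

$$\nu_\Gamma\le1-\sigma_L,\qquad\nu_\pi\ge1+\sigma_L,$$

and so the limiting visibility is at most $-\sigma_L$.

**3. Strictness.** Apply the Lemma with $K=O_j\circ O_j$, $n=1$ and $B=2\kappa\cos(\phi_j-\phi_{j'})$. The commutator $[H_{\rm R},B]$ is linear in $m_j$ and $m_{j'}$, with bounded coefficients. Comparison with the constant wave function gives $\langle m_j^2\rangle\le2z\kappa$, so the commutator hypothesis holds.

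Of the two nonnegative terms in $\langle KB\rangle$, keep the one with $O_je^{i\phi_j}=P_j$:

$$\langle KB\rangle\ge\kappa\langle P_jP_{j'}\rangle=\kappa\int\psi(\phi)\,\psi(\tilde\phi)\,d\phi .$$

Here $\tilde\phi$ is $\phi$ with the angles at $j$ and $j'$ shifted by $\pi$.

Let $W$ be the potential of the bonds touching $j$ or $j'$, so that $|W|\le4z\kappa$. By the Feynman-Kac formula, $\psi=e^{E-H_{\rm R}}\psi$ agrees pointwise with $e^{E-(H_{\rm R}-W)}\psi$ within factors $e^{\pm4z\kappa}$. In $H_{\rm R}-W$ the rotors $j$ and $j'$ are free. Their heat kernels at time 1 lie between two positive constants.

Thus $\psi(\tilde\phi)\ge c\,\psi(\phi)$, with $c>0$ independent of $L$. The Lemma gives $\inf_L\sigma_L>0$. ∎

### D. Proofs of Theorems 3 and 4

**1. Majorana form.** Label the sites $1-L/2,\dots,L/2$ and write

$$f_{j\uparrow}=i^j\,\frac{c^1_j+ic^2_j}2,\qquad f_{j\downarrow}=i^j\,\frac{c_j^3+ic_j^4}2 .$$

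Since $i^L=-1$, the Majorana operators are antiperiodic. The Hamiltonian becomes

$$H^{\rm F}=-\frac J2\sum_{j,a}ic^a_jc^a_{j+1}-\frac U4\sum_jc_j^1c_j^2c_j^3c_j^4 .$$

Take $\vartheta(c_j^a)=c^a_{1-j}$. The two bonds crossing the cut contribute $-\frac J2\sum_ac_j^a\circ c_j^a$ with $j=0$ and $j=1-L/2$. Thus (S8) holds.

At half the period,

$$f_{j\uparrow}(T/2)=(1-2n_{j\downarrow})f_{j\uparrow}=i^{j-1}\,\frac{\eta_j^1+i\eta_j^2}2,\qquad \eta^a_j=c_j^ac_j^3c_j^4=-\eta_j^{a\dagger}.$$

Changing the signs of all $c^1$ and $c^3$ is a symmetry, and it removes the mixed $\eta^1\eta^2$ correlations. For $1\le r\le L-1$ we obtain

$$\rho_r\equiv\langle f^\dagger_{j\uparrow}f_{j+r,\uparrow}\rangle_{T/2}=-i^{\,r-1}u_r,\qquad u_r=\frac14\sum_{a=1,2}\langle i\eta^a_j\eta^a_{j+r}\rangle .$$

Both $\rho_r$ and $u_r$ are real, so they vanish for even $r$. For odd $r$, the relation $\rho_{L-r}=\rho_r$ gives $u_{L-r}=u_r$.

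**2. Inversion.** Reflection positivity with $A=\eta_j^a$ gives $u_r\ge0$ for odd $r$. With $A=\eta^a_j-\eta^a_{j-2}$ it gives

$$2u_{r+2}\le u_r+u_{r+4}\qquad(r+4\le L-1).$$

The sequence $u_1,u_3,\dots,u_{L-1}$ is therefore convex and symmetric, so it does not increase up to $r=L/2$.

Put $\alpha=\pi/2-|k|$ and pair $r$ with $L-r$. Then

$$n_{k\uparrow}(T/2)-\frac12=-\sum_{r\ {\rm odd},\ r<L/2}2u_r\sin r\alpha-u_{L/2}\sin\frac{L\alpha}2 .$$

The coefficients are nonnegative and nonincreasing. The partial sums

$$\sin\alpha+\sin3\alpha+\dots+\sin(2m-1)\alpha=\frac{\sin^2m\alpha}{\sin\alpha}$$

have the sign of $\alpha$. Summation by parts proves Eq. (5).

**3. Strictness.** At $k=0$, convexity gives

$$\tfrac12-n_{\Gamma\uparrow}(T/2)=u_1-u_3+\dots+u_{L-1}\ge u_1 .$$

Since $n_{\Gamma\uparrow}+n_{\pi\uparrow}=1$, we have $\mathcal V(T/2)\le-2u_1$.

Apply the Lemma with $K=\eta_0^1\circ\eta_0^1$, $B=\frac J2\sum_ac_0^a\circ c_0^a$ and $n=3$. All local operators are bounded. Every term of $KB^3$ lies in $\mathcal K$, and the six terms containing the flavors $1,3,4$ equal $(J/2)^3$ times the identity. So $\langle KB^3\rangle\ge6(J/2)^3$. The Lemma bounds $u_1\ge\langle K\rangle/4$ below, uniformly in $L$. This proves Theorem 3. ∎

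**4. Mixtures.** Use $c^1,c^2$ for the fermions, with $\vartheta$ as above, and set $\vartheta(b_j)=b_{1-j}^\dagger$. Both $n^{\rm B}-\frac12$ and $n^{\rm F}-\frac12$ change sign under $\vartheta$. Thus (S8) holds, with the additional operators $Z=b,b^\dagger$, and both mean fillings are $1/2$.

The operator $O_j=b_j(T/2)=(1-2n_j^{\rm F})b_j$ obeys (S9). Step C2 applies with mean occupation $1/2$ and gives

$$\mathcal V(T/2)\le-2\langle O_0\circ O_0\rangle .$$

Use the Lemma with $K=O_0\circ O_0$ and $n=3$. Up to a phase, $O_0b_0^\dagger c_0^1c_0^2$ equals $A=1-n_0^{\rm B}$. By the Schwarz inequality for the positive form,

$$\langle KB^3\rangle\ge J_{\rm B}(J_{\rm F}/2)^2\langle A\circ A\rangle\ge J_{\rm B}(J_{\rm F}/2)^2|\langle A\circ1\rangle|^2=J_{\rm B}J_{\rm F}^2/16 .$$

This proves Theorem 4. ∎

## References

[1] M. Greiner, O. Mandel, T. W. Hänsch and I. Bloch, Nature **419**, 51 (2002).

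[2] F. Gerbier, A. Widera, S. Fölling, O. Mandel, T. Gericke and I. Bloch, Phys. Rev. A **72**, 053606 (2005).

[3] K. W. Mahmud, L. Jiang, P. R. Johnson and E. Tiesinga, arXiv:1401.6648.

[4] D. Iyer, R. Mondaini, S. Will and M. Rigol, arXiv:1408.1700.

[5] K. Sengupta and N. Dupuis, Phys. Rev. A **71**, 033629 (2005).

[6] P. Navez and R. Schützhold, arXiv:1008.1548; F. Queisser, K. V. Krutitsky, P. Navez and R. Schützhold, arXiv:1311.2212.

[7] R. Fernández, J. Fröhlich and D. Ueltschi, Commun. Math. Phys. **266**, 777 (2006). For a charge-gap bound for fermions, see T. Grover, arXiv:2612.19847.

[8] S. Farhat, D. Périce and S. Petrat, arXiv:2603.29562.

[9] M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

[10] J. Wojtkiewicz, W. Pusz and P. Stachura, arXiv:1507.03079.

[11] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[12] H. Tasaki and H. Watanabe, Phys. Rev. B **104**, L180501 (2021).

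[13] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[14] E. H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994).

[15] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[16] A. Jaffe and B. Janssens, arXiv:1506.04197.
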